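\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{frontmatter}

\title{A short proof of stability for a critical nonlinear\\ neutral delay differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junca and Lombard proved that every $H^1$ solution of a scalar nonlinear neutral equation tends to zero when the neutral coefficient takes a critical value $\pm1$. This note gives a shorter, self-contained proof of their full theorem. Their energy balance is obtained by differentiating one functional, and convergence then follows from one Cauchy--Schwarz inequality. No preliminary bound on the solution, H\"older estimate or Barb\u{a}lat lemma is needed. The derivative of the nonlinearity is never used, so the hypotheses can also be weakened.
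\end{abstract}

\begin{keyword}
neutral delay differential equations \sep critical case \sep energy method \sep asymptotic stability
\MSC 34K20 \sep 34K40
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{SecIntro}

This note concerns the long-time behavior of the real solutions $y$ of the neutral delay differential equation (NDDE)
\begin{equation}
\left\{
\begin{array}{ll}
y'(t)+c\,y'(t-1)+f(y(t))+g(y(t-1))=0, & \mbox{a.e. } t>0,\\[6pt]
y=y_0\in H^1(-1,0) & \mbox{on } (-1,0),
\end{array}
\right.
\label{NDDE}
\end{equation}
that belong to $H^1(-1,T)$ for every $T>0$. The standing hypotheses are
\begin{subequations}\label{Hyp}
\begin{align}
&c=\pm1,\label{HypC}\\
&f \mbox{ is continuous and strictly increasing},\quad f(0)=0,\label{HypF}\\
&g \mbox{ is measurable},\quad |g|\le\gamma\,|f| \mbox{ for some } 0\le\gamma<1.\label{HypG}
\end{align}
\end{subequations}
Equations of this kind describe elastic waves travelling between nonlinear cracks \cite{JL12,JL15}.

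The usual stability theory of neutral equations requires $|c|<1$ \cite{HVL}. When $|c|=1$, the characteristic roots of the linearized equation approach the imaginary axis at high frequency, and there is no spectral gap. Gromova \cite{Gromova} studied this situation by spectral methods, with small data in the nonlinear case. Later work on critical neutral equations includes \cite{MB,Rasvan}.

The global result is due to Junca and Lombard \cite[Theorem 1]{JL14}, who assume in addition that $f\in C^1$ and $f'>0$. Theirs is the only proof that we know. They square the equation to obtain an energy equality, and then take five further steps:
\begin{enumerate}
\item a lemma compares the potential in the energy with the primitive of $f$;
\item this comparison yields $y\in L^\infty$;
\item $|f(z)|$ is comparable to $|z|$ on bounded sets, whence $y\in L^2$;
\item $y'$ is bounded in $L^2$ on unit intervals, so $y$ is uniformly H\"older continuous;
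\item a uniformly continuous function in $L^2$ tends to zero, which is a form of Barb\u{a}lat's lemma \cite{Barbalat,FW}.
\end{enumerate}

Our purpose is to dispense with these five steps. We keep the energy balance of \cite{JL14}, written as the derivative of a Lyapunov--Krasovskii functional. It controls two quantities, $f(y)$ and $y'+f(y)$. The observation is that their product bounds from above the time derivative of $F(y)$, where $F$ is the primitive of $f$. This gives $F(y(t))\to0$ directly.

The tools involved are classical. Integrating a derivative from a mean-value point is the usual proof of the Sobolev inequality on an interval. Auxiliary functions whose derivative is only bounded above appear in Burton \cite{Burton}, and direct estimates of Barb\u{a}lat type are discussed in \cite{FW}. No result of these papers, or of \cite{JL14}, is used below.

Section \ref{SecZero} contains the theorem and its proof. Section \ref{SecLyap} deduces Lyapunov stability in $H^1$ from the same estimates, and section \ref{SecConclu} concludes.

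\section{Nonlinear NDDE}\label{SecNonlinear}

\subsection{Convergence to the zero solution}\label{SecZero}

As in \cite{JL14}, set
\begin{equation}
F(z)=\int_0^z f(x)\,dx,\qquad H(z)=2\int_0^z\big(f(x)-c\,g(x)\big)\,dx.
\label{FH}
\end{equation}
Both integrands have the sign of $x$, so $F\ge0$ and $H\ge0$. The functions $|f|$ and $F$ increase strictly as $z$ moves away from $0$ on either side. Hence each of $f(z)\to0$ and $F(z)\to0$ is equivalent to $z\to0$.

Along a solution, $F(y)$ and $H(y)$ are locally absolutely continuous and are differentiated by the chain rule.\footnote{This is elementary when $g$ is continuous. For measurable $g$, it is the substitution rule for the Lebesgue integral \cite{SV}, also implicit in \cite{JL14}: if $y$ is absolutely continuous on $[a,b]$ and $h$ is measurable and bounded on $y([a,b])$, then $h(y)\,y'$ is integrable and $\int_a^b h(y)\,y'\,dt=\int_{y(a)}^{y(b)}h(x)\,dx$.}

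\begin{theorem}[Energy bounds and global convergence]\label{ThZero}
Assume \eqref{Hyp}, let $y$ be a solution of \eqref{NDDE}, and put
\begin{equation}
E(t)=\int_{t-1}^t\big(y'+f(y)\big)^2\,d\tau,\qquad t\ge0.
\label{Energy}
\end{equation}
Then
\begin{equation}
\sup_{t\ge0}E(t)+\sup_{t\ge0}F(y(t))+\int_0^{+\infty}f(y)^2\,d\tau<+\infty
\label{Bounds}
\end{equation}
and
\begin{equation}
\lim_{t\to+\infty}y(t)=0.
\label{Limit}
\end{equation}
\end{theorem}

These are all the conclusions of \cite[Theorem 1]{JL14}, for initial data of any size.

\begin{proof}
\underline{Step 1: a decreasing functional}. For $t\ge-1$, let
\[
V(t)=E(t+1)+H(y(t)).
\]
By \eqref{NDDE}, the value of $y'+f(y)$ at time $t+1$ is the value of $-(c\,y'+g(y))$ at time $t$. Since $c^2=1$, we have for almost every $t>-1$
\begin{equation}
\begin{aligned}
V'&=\big(c\,y'+g(y)\big)^2-\big(y'+f(y)\big)^2+2\,\big(f(y)-c\,g(y)\big)\,y'\\
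&=g(y)^2-f(y)^2\;\le\;-(1-\gamma^2)\,f(y)^2 .
\end{aligned}
\label{Vprime}
\end{equation}
The function $V$ is locally absolutely continuous and $H\ge0$, so integration gives
\begin{equation}
E(t+1)+(1-\gamma^2)\int_{-1}^t f(y)^2\,d\tau\le V(-1),\qquad t\ge-1.
\label{Step1}
\end{equation}
Thus $E$ is bounded and $f(y)\in L^2(-1,+\infty)$.

\medskip\noindent
\underline{Step 2: the limit}. For $t\ge0$, let $\varepsilon(t)=\|f(y)\|_{L^2(t-1,t)}$. By Step 1, $\varepsilon(t)\to0$ as $t\to+\infty$. The mean value theorem for integrals provides $\sigma_t\in[t-1,t]$ with $|f(y(\sigma_t))|=\varepsilon(t)$, and so $y(\sigma_t)\to0$. Now
\[
\frac{d}{d\tau}F(y)=f(y)\,y'\le f(y)\,\big(y'+f(y)\big).
\]
Integrating over $[\sigma_t,t]$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}
0\le F(y(t))\le F(y(\sigma_t))+\varepsilon(t)\sqrt{E(t)}\;\longrightarrow\;0 .
\label{Step2}
\end{equation}
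This proves \eqref{Limit}. The continuous function $F(y)$ has a limit at infinity, so it is bounded, which completes \eqref{Bounds}.
\end{proof}

The proof calls for three comments:
\begin{itemize}
\item the identity in \eqref{Vprime} is the differential form of the energy equality of \cite{JL14}. Evaluating $E$ one delay ahead puts all its terms at the same time $t$. Only the sign of $H$ is needed, because the boundedness of $y$ is now a consequence of its convergence;

\item the proof works unchanged for every $|c|\le1$. One still has $H\ge0$, and $V'$ acquires the extra term $-(1-c^2)\,(y')^2\le0$;

\item the intermediate property $y\in L^2$ used in \cite{JL14} can fail under \eqref{Hyp}. Take $c=1$, $g=0$, and any $f$ satisfying \eqref{HypF} such that
\[
f(z)=\frac{z^3}{2}\left(1+(1-z^2)^{-3/2}\right),\qquad 0\le z\le 1/\sqrt2 .
\]
Then $y(t)=(t+2)^{-1/2}$ solves \eqref{NDDE}. It is covered by theorem \ref{ThZero} but is not square integrable.
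\end{itemize}

\subsection{Stability in the sense of Lyapunov}\label{SecLyap}

Asymptotic stability in the usual sense also requires that small data give uniformly small solutions. This is already contained in \eqref{Step1} and \eqref{Step2}.

\begin{corollary}[Stability in $H^1$]\label{CoroLyap}
Under \eqref{Hyp}, the solutions of \eqref{NDDE} satisfy
\[
\sup_{t\ge0}\|y\|_{H^1(t-1,t)}\to0\qquad\mbox{as}\quad \|y_0\|_{H^1(-1,0)}\to0 .
\]
\end{corollary}

\begin{proof}
If $y_0\to0$ in $H^1(-1,0)$, then $y_0\to0$ uniformly, and hence
\[
V(-1)=E(0)+H(y_0(-1))\to0 .
\]
By \eqref{Step1}, $E(t)$ and $\varepsilon(t)$ tend to $0$ uniformly in $t\ge0$. The same then holds for $y(\sigma_t)$ and, by \eqref{Step2}, for $y(t)$. Finally, $\|y'\|_{L^2(t-1,t)}\le\sqrt{E(t)}+\varepsilon(t)$.
\end{proof}

\section{Conclusion}\label{SecConclu}

Two statements have been proved:
\begin{itemize}
\item theorem \ref{ThZero}: the stability theorem of Junca and Lombard follows from the derivative \eqref{Vprime} and the inequality \eqref{Step2}, and it holds for every continuous strictly increasing $f$ that vanishes at $0$;
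\item corollary \ref{CoroLyap}: the same two formulas give Lyapunov stability in $H^1$.
\end{itemize}
The argument concerns the unforced equation. It does not address stability under a non-constant periodic source, which is left open in \cite{JL14}.

\end{document}
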